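\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vac}{|\mathrm{vac}\rangle}

\begin{document}

\title{Linear-optical high-dimensional Bell state measurement beyond 50\% with two-photon interference and feed-forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear-optical measurement of $d$-dimensional Bell states of two photons that also share an auxiliary entangled state of Schmidt rank $r<d$. We prove that no static interferometer without ancilla photons succeeds with probability above $1/2$, and we give a feed-forward scheme that breaks this limit. For $r=d-1$ its success probability approaches $3(d-1)/(4d)$. For four-dimensional Bell states with an auxiliary qutrit this is $9/16$, and the superdense coding capacity approaches $3.68$ bits, compared with the $3.58$ bits known for an auxiliary qubit. Feed-forward cannot exceed $1/2$ when $r\le d/2$. We also prove that for every $r<d$ the Bell states can be divided into at most $3d^2/4$ distinguishable groups, even with feed-forward and ancilla photons. The known 12 groups for $d=4$ are therefore optimal for any auxiliary qubit or qutrit state.
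\end{abstract}

\maketitle

\section{Introduction}

High-dimensional entanglement increases the information that a photon pair can carry \cite{Erhard}, and protocols such as superdense coding \cite{BW} read this information out by a Bell state measurement (BSM). Linear optics cannot perform a complete BSM \cite{LCS}. A static interferometer with vacuum ancillas succeeds with probability at most $1/2$ for qubits \cite{CL}, and never succeeds in dimension $d>2$ \cite{Cal}. One remedy is auxiliary entanglement in another degree of freedom (DOF) of the same photons \cite{KW,Walborn}. A maximally entangled auxiliary state of Schmidt rank $r=d$ allows a complete high-dimensional BSM (HDBSM) \cite{Zhang}, and smaller ranks give partial information. In particular, Zeng \cite{Zeng} divided the 16 four-dimensional path Bell states into 7 groups for $r=1$ and 12 groups for $r=2$. The latter scheme identifies half of the states and supports $\log_2 12=3.58$ bits. Laha and van Loock \cite{LvL} then proved that a static analyzer needs $r\ge d/2$ to identify any Bell state and $r\ge d$ to identify all of them with certainty. Their work does not determine what can be achieved between these thresholds.

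In this paper, we address that intermediate range. We first present a scheme in which one detected photon transfers the two-photon state to the other photon, which is then analyzed by feed-forward. It exceeds a success probability of $1/2$, and a capacity of 3.58 bits, for $d=4$ and $r=3$. We then prove that a success probability above $1/2$ with $r<d$ requires both feed-forward and $r>d/2$. Finally, we bound the number of distinguishable groups in every dimension, which determines it exactly for $d=4$ and every $r$.

\section{Linear-optical HDBSM with limited auxiliary entanglement}

Let $A_{p\mu}$ and $B_{q\mu}$ be the annihilation operators of the two input ports, where $p,q$ label $d$ paths and $\mu=1,\dots,r$ labels the auxiliary DOF. The input states are
\begin{equation}
|\Psi_U\rangle=\frac1{\sqrt d}\sum_{p,q,\mu}U_{pq}\sqrt{\lambda_\mu}\,A^\dagger_{p\mu}B^\dagger_{q\mu}\vac ,
\label{state}
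\end{equation}
with $\lambda_\mu>0$, $\sum_\mu\lambda_\mu=1$ and $\tr U^\dagger U=d$. The path state is maximally entangled when $U$ is unitary. We label the paths by an Abelian group $G$ of order $d$. The $d^2$ Bell states are given by
\begin{equation}
U_{s,\chi}=\sum_{p\in G}\chi(p)\,|p\rangle\langle p+s| ,
\label{bell}
\end{equation}
where $s\in G$ and $\chi$ is a character of $G$. The choice $G=\mathbb Z_2^2$ gives the states of Ref.~\cite{Zeng}, and $G=\mathbb Z_d$ gives those of Ref.~\cite{LvL}.

A \emph{static} analyzer is a passive interferometer with any number of vacuum ancillas, followed by ideal photon counting. An analyzer with \emph{feed-forward} has finitely many rounds. Each round applies an interferometer and counts some of the modes, and it may depend on earlier counts. Ancilla photons are not allowed unless stated.

We use three figures of merit. The first is the number $N$ of perfectly distinguishable groups. The second is the probability $P$ of unambiguously identifying a uniformly random Bell state. The third is the probability $Q$ of projecting the maximally mixed path state onto some known maximally entangled state, not necessarily of the form (\ref{bell}). This is the generalized BSM of Ref.~\cite{Cal}. An outcome that excludes all Bell states but one projects onto the remaining one, so $P\le Q$.

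\subsection{The feed-forward scheme}

Let $d/2\le r<d$ and $\lambda_\mu=1/r$. Choose a set $R$ of $k=d-r$ \emph{reserved} paths, the same for both photons, and call the other $r$ paths \emph{active}. The scheme has $L$ stages, specified by numbers $1=x_0>x_1>\dots>x_L\ge0$.

In stage $n$, a beam splitter on each active path lowers its overall intensity transmission from $x_{n-1}$ to $x_n$. It thus taps off a fraction $\delta_n=x_{n-1}-x_n$. The reserved paths are not touched. The tapped light of the two ports interferes and is counted in the $2r^2$ orthonormal modes
\begin{equation}
c_{g\pm}=\frac1{\sqrt{2r}}\sum_{p\notin R}\sum_\mu (W_g)_{p\mu}\,(A_{p\mu}\pm B_{p\mu}).
\end{equation}
Here the $W_g$ are the $r^2$ Weyl unitaries of size $r\times r$, with rows indexed by the active paths. If no photon is found, the next stage follows. If two are found, or if all stages stay empty, the measurement fails. If exactly one is found, the tapping stops.

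To find the state of the other photon, define
\begin{align}
|\beta_{pq}\rangle&=\sum_\mu (W_g)_{p\mu}B^\dagger_{q\mu}\vac &&(p\notin R),\nonumber\\
|\alpha_{pq}\rangle&=\pm\sum_\mu (W_g)_{q\mu}A^\dagger_{p\mu}\vac &&(q\notin R).
\end{align}
For a fixed detector $(g,\pm)$ these vectors are orthonormal, because $W_g$ is unitary. From Eq.~(\ref{state}),
\begin{equation}
c_{g\pm}|\Psi_U\rangle=\frac{1}{r\sqrt{2d}}\Big(\sum_{p\notin R,\,q}\!U_{pq}|\beta_{pq}\rangle+\!\sum_{q\notin R,\,p}\!U_{pq}|\alpha_{pq}\rangle\Big).
\end{equation}
In stage $n$ the detected photon contributes a further factor $\sqrt{\delta_n}$. The surviving photon contributes $\sqrt{x_n}$ on an active path and 1 on a reserved path. Its unnormalized state is therefore
\begin{equation}
\sqrt{\frac{\delta_n}{2r^2d}}\;\sum_{p,q}\sqrt{w_{pq}}\;U_{pq}\,|p,q\rangle ,
\label{cond}
\end{equation}
where
\begin{equation}
w_{pq}=\begin{cases}0,&p,q\text{ both reserved},\\ 1,&\text{exactly one reserved},\\ 2x_n,&p,q\text{ both active}.\end{cases}
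\end{equation}
The orthonormal one-photon states $|p,q\rangle$ are $(|\alpha_{pq}\rangle+|\beta_{pq}\rangle)/\sqrt2$ in the last case, and whichever of $|\alpha_{pq}\rangle,|\beta_{pq}\rangle$ is defined in the middle case.

A single photon now carries every entry of $U$ outside the block $R\times R$, and any measurement on a single photon can be made with linear optics \cite{Reck,Cal}. The basis $|p,q\rangle$ depends on which detector fired, and this is where feed-forward enters. Summing over the $2r^2$ detectors turns the squared prefactor in Eq.~(\ref{cond}) into $\delta_n/d$.

As an example, take $d=4$, $r=3$ and $R=\{0\}$. A single click converts the path state $|02\rangle-|13\rangle+|20\rangle-|31\rangle$ into the one-photon state
\begin{equation}
|0,2\rangle-\sqrt{2x_n}\,|1,3\rangle+|2,0\rangle-\sqrt{2x_n}\,|3,1\rangle .
\end{equation}
After the four moduli are equalized by attenuation, a balanced four-port reads out the signs. Table~\ref{tab1} shows that four stages already exceed $1/2$. The general result is as follows.

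\begin{table}[b]
\caption{A four-stage analyzer for $d=4$ and $r=3$. The contributions add up to $P=33/64$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccc}
Stage $n$&Tap reflectivity&$x_n$&Contribution to $P$\\ \hline
1&$1/2$&$1/2$&$48/128$\\
2&$1/4$&$3/8$&$9/128$\\
3&$1/3$&$1/4$&$6/128$\\
4&$1/2$&$1/8$&$3/128$
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip\noindent\textbf{Theorem 1.} \emph{Let the auxiliary state be maximally entangled, with $d/2\le r<d$.}

\emph{(a) If $d-r$ divides $d$, then $L$ stages achieve}
\begin{equation}
P=\frac rd\Big(\frac34-\frac1{4L}\Big).
\label{P}
\end{equation}
\emph{If $r=d/2$, one stage achieves $P=1/2$.}

\emph{(b) For every such $d$ and $r$, the scheme achieves $Q\to\frac14+\frac r{2d}$ as $L\to\infty$.}

\smallskip\noindent\emph{Proof.} (a) Let $R$ be a subgroup of $G$ of order $k$. If $s\notin R$, then $p$ and $p+s$ are never both reserved, so $w_{p,p+s}\ge\min(1,2x_n)$. Attenuate each mode $|p,p+s\rangle$ with $s\notin R$ to this common weight, and measure in the orthonormal states $d^{-1/2}\sum_p\chi(p)|p,p+s\rangle$. The outcome $(s,\chi)$ occurs only for the input $U_{s,\chi}$. A fraction $r/d$ of the Bell states have $s\notin R$, so
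\begin{equation}
P=\frac rd\sum_{n=1}^L\delta_n\min(1,2x_n).
\end{equation}
Take $x_n=(L+1-n)/(2L)$ for $n\ge1$. The first term of the sum is $1/2$ and the others add up to $(L-1)/(4L)$, which gives Eq.~(\ref{P}). If $r=d/2$ and $s\notin R$, exactly one of $p$ and $p+s$ is reserved. No attenuation is then needed, and $x_1=0$ gives $P=1/2$.

(b) Let $\mathcal V$ be the set of signed permutation matrices that vanish on $R\times R$, and let $\nu_{pq}$ be the average of $V_{pq}^2$ over $\mathcal V$. It equals $1/r$ if exactly one of $p,q$ is reserved, and $(r-k)/r^2$ if both are active. We can thus attenuate $w_{pq}$ to $\kappa(x_n)\nu_{pq}$, where
\begin{equation}
\kappa(x)=\min\Big(r,\frac{2r^2x}{r-k}\Big),
\end{equation}
with $\kappa=r$ if $r=k$. Distinct entries of a random $V\in\mathcal V$ are uncorrelated. The vectors
\begin{equation}
|\mathcal V|^{-1/2}\sum_{\nu_{pq}>0}\nu_{pq}^{-1/2}\,V_{pq}\,|p,q\rangle,\qquad V\in\mathcal V,
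\end{equation}
therefore define a complete measurement on the modes with $\nu_{pq}>0$. Outcome $V$ has amplitude proportional to $\tr V^TU$, so it projects onto a maximally entangled state. For the maximally mixed input $|U_{pq}|^2$ averages to $1/d$, and $\sum_{p,q}\nu_{pq}=d$. Hence $Q=\sum_n\delta_n\kappa(x_n)/d$. For $x_n=1-n/L$ this tends to $d^{-1}\int_0^1\kappa\,dx=(3r+k)/(4d)=\frac14+\frac r{2d}$. \hfill$\square$

\medskip
For $d=4$ and $r=3$, the limits are $P=9/16$ and $Q=5/8$. For qutrits with auxiliary polarization entanglement they are $P=1/2$ and $Q=7/12$. For $r=d-1$, both limits tend to $3/4$ as $d$ grows.

\subsection{Superdense coding}

Take $G=\mathbb Z_2^2$, $r=3$, $R=\{0\}$ and $x_n=1-n/L$. As in Ref.~\cite{Zeng}, the sender acts only on the path of one photon. She uses 15 unitaries: the twelve $U_{s,\chi}$ with $s\ne0$, and the three matrices $\mathrm{diag}(1,1,\omega^j,\omega^{2j})$ with $\omega=e^{2\pi i/3}$. The receiver omits the attenuation. For each $s\neq0$ he measures the modes $|p,p+s\rangle$ in the character basis, and he measures the three modes $|p,p\rangle$ in the Fourier basis. Two photons are found in the same stage with total probability at most $1/L$, which vanishes in the limit $L\to\infty$ considered now.

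Let $s\ne0$. By Eq.~(\ref{cond}), stage $n$ gives the correct character with probability $\delta_n(1+\sqrt{2x_n})^2/4$. The only possible error is the other character that agrees with $\chi$ on $\{0,s\}$. Its total probability tends to
\begin{equation}
\epsilon=\frac14\int_0^1(1-\sqrt{2x})^2dx=\frac12-\frac{\sqrt2}3\approx0.0286 .
\end{equation}
These twelve inputs thus form six binary symmetric channels. The three diagonal inputs are decoded correctly unless both photons are in path 0. That event has probability $1/4$ and gives no click, which never happens for the other inputs. They therefore form a ternary erasure channel of capacity $\frac34\log_23$.

The seven channels have disjoint outputs, so their capacities $C_j$ combine as $2^C=\sum_j2^{C_j}$ \cite{Shannon}. With $h$ the binary entropy,
\begin{equation}
C=\log_2\!\big(6\cdot2^{1-h(\epsilon)}+3^{3/4}\big)\approx\log_2 12.82\approx3.68
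\end{equation}
bits. Capacity is continuous in the transition probabilities, so finite $L$ comes arbitrarily close to this value.

\subsection{Limits on the success probability}

We next show that both ingredients of the scheme, feed-forward and $r>d/2$, are necessary.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $r<d$.}

\emph{(a) For any auxiliary state, every static analyzer has $P\le Q\le1/2$.}

\emph{(b) For any auxiliary state, every analyzer with feed-forward has $Q=0$ if $r<d/2$, and $Q\le1/2$ if $r=d/2$.}

\emph{(c) For a maximally entangled auxiliary state with $r>d/2$, every analyzer with feed-forward has $Q\le1-d/(8r)<7/8$.}

\smallskip\noindent\emph{Proof.} We use the detection matrices of Refs.~\cite{Cal,LvL}. We may assume that modes are counted one at a time. List the modes $c_1,c_2,\dots$ in the order in which they are counted while no photon has appeared, and complete the list to an orthonormal basis. Apart from vacuum ancillas,
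\begin{equation}
c_i=\sum_{p,\mu}\big[(a_i)_{p\mu}A_{p\mu}+(b_i)_{p\mu}B_{p\mu}\big],
\label{mode}
\end{equation}
where $a_i$ and $b_i$ are $d\times r$ matrices. Unitarity gives
\begin{equation}
\sum_i(a_i)_{p\mu}\overline{(a_i)_{p'\mu'}}=\sum_i(b_i)_{p\mu}\overline{(b_i)_{p'\mu'}}=\delta_{pp'}\delta_{\mu\mu'} .
\label{frame}
\end{equation}
Put $\Lambda=\mathrm{diag}(\sqrt{\lambda_\mu})$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm.

Suppose that the first nonzero count is one photon in $c_i$. Whatever follows is a measurement of one photon in the modes $j>i$. Refining it to rank one cannot lower $Q$. Its outcomes $l$ then correspond to pairs $(a'_l,b'_l)=\sum_{j>i}u_{lj}(a_j,b_j)$ with $u^\dagger u=I$. Consequently, any Hermitian form has the same sum over the $(a'_l,b'_l)$ as over the $(a_j,b_j)$ with $j>i$. The amplitude of the outcome $(i,l)$ is $d^{-1/2}\tr U^TM_{il}$, where
\begin{equation}
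M_{il}=a_i\Lambda b_l'^{\,T}+a'_l\Lambda b_i^T .
\label{M}
\end{equation}
The outcome is successful when $M_{il}$ equals a number $\gamma_{il}>0$ times a unitary, and we set $\gamma_{il}=0$ otherwise. Two photons in $c_i$ give a matrix proportional to $a_i\Lambda b_i^T$, which has rank at most $r<d$ and is never successful. Averaging over the input gives
\begin{equation}
Q=\sum_iQ_i,\qquad Q_i=\frac1d\sum_l\gamma_{il}^2 .
\end{equation}

Since $r<d$, there is a unit vector $z_i$ with $b_i^Tz_i=0$. Applying $M_{il}$ to $z_i$, and using Eq.~(\ref{frame}), we obtain
\begin{equation}
\gamma_{il}\le\|a_i\Lambda b_l'^{\,T}z_i\|,\quad \sum_{\text{all }j}\|a_i\Lambda b_j^Tz_i\|^2=\|a_i\Lambda\|^2 .
\label{kernel}
\end{equation}

(a) In a static analyzer the outcomes are pairs of modes, and $M_{ij}=a_i\Lambda b_j^T+a_j\Lambda b_i^T$ is symmetric in $i$ and $j$. Equation~(\ref{kernel}) therefore applies to all $j\neq i$, so
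\begin{equation}
2dQ=\sum_i\sum_{j\ne i}\gamma_{ij}^2\le\sum_i\|a_i\Lambda\|^2=d .
\end{equation}

(b) The matrix (\ref{M}) has rank at most $2r$, which settles $r<d/2$, as in Ref.~\cite{LvL}. Now let $d=2r$, and write $[X]=(\det X)^{1/r}$ for positive semidefinite $X$. Minkowski's determinant inequality \cite{HJ} states that $[X+X']\ge[X]+[X']$ for such matrices of size $r\times r$. Define the $d\times d$ matrices
\begin{equation}
S_i=\sum_{j>i}a_ja_j^\dagger,\qquad T_i=\sum_{j>i}b_jb_j^\dagger .
\end{equation}
Equation~(\ref{frame}) gives $S_0=T_0=rI$, so $[S_0]=[T_0]=r^2$. Both $[S_i]$ and $[T_i]$ are nonincreasing in $i$.

Fix $i$ with $Q_i>0$. Some $M_{il}$ has rank $2r$, so $a_i$ and $b_i$ both have rank $r$. Let $Y$ and $Z$ be $d\times r$ isometries with $a_i^\dagger Y=b_i^\dagger Z=0$. For a successful outcome, $M_{il}\bar Z=a_i\Lambda b_l'^{\,T}\bar Z$ has Gram matrix $\gamma_{il}^2I_r$. Taking determinants,
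\begin{equation}
\gamma_{il}^2=[a_i^\dagger a_i]\,[\Lambda^2]\,[Z^\dagger b'_lb_l'^{\,\dagger}Z].
\end{equation}
The arithmetic-geometric mean inequality gives $[\Lambda^2]\le1/r$. We sum over $l$ with Minkowski's inequality, and repeat the argument for $M_{il}^T$, to get
\begin{align}
drQ_i&\le[a_i^\dagger a_i]\,[Z^\dagger T_iZ],\nonumber\\
drQ_i&\le[b_i^\dagger b_i]\,[Y^\dagger S_iY].
\label{two}
\end{align}
We claim that
\begin{equation}
[a_i^\dagger a_i]\,[Y^\dagger S_iY]\le[S_{i-1}]-[S_i].
\label{tele}
\end{equation}
This is clear if $Y^\dagger S_iY$ is singular. Otherwise, split $\mathbb C^d$ into the ranges of $a_i$ and $Y$, and let $\Sigma$ be the Schur complement of the block $Y^\dagger S_iY$ in $S_i$. Adding $a_ia_i^\dagger$ changes only the first diagonal block, by a positive matrix $H$ with $[H]=[a_i^\dagger a_i]$. Thus
\begin{equation}
[S_{i-1}]-[S_i]=[Y^\dagger S_iY]\big([\Sigma+H]-[\Sigma]\big),
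\end{equation}
and Minkowski's inequality proves Eq.~(\ref{tele}). The same holds with $b_i,Z,T_i$ in place of $a_i,Y,S_i$. Multiplying the two bounds in Eq.~(\ref{two}) now gives
\begin{equation}
drQ_i\le\sqrt{\big([S_{i-1}]-[S_i]\big)\big([T_{i-1}]-[T_i]\big)} .
\end{equation}
Summing with the Cauchy--Schwarz inequality yields $drQ\le r^2$, that is, $Q\le1/2$.

(c) Here $\Lambda=I/\sqrt r$. Put $\eta_i=(\|a_i\|^2+\|b_i\|^2)/(2dr)$ and $t_i=\sum_{j>i}\eta_j$, so that $t_0=1$. Equation~(\ref{kernel}) gives $Q_i\le\|a_i\|^2/(dr)$, and its analogue for $M_{il}^T$ gives $Q_i\le\|b_i\|^2/(dr)$. Hence $Q_i\le\eta_i$. Taking the trace norm of Eq.~(\ref{M}) gives
\begin{equation}
d\sqrt r\,\gamma_{il}\le\|a_i\|\,\|b'_l\|+\|a'_l\|\,\|b_i\| .
\end{equation}
We square this, apply the Cauchy--Schwarz inequality and sum over $l$, which yields $Q_i\le4r\eta_it_i/d$. Since $\eta_i=t_{i-1}-t_i$, the two bounds form a lower Riemann sum, and
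\begin{equation}
Q\le\int_0^1\min\Big(1,\frac{4rt}d\Big)dt=1-\frac d{8r}.
\end{equation}
\hfill$\square$

\subsection{Limits on the number of groups}

Choosing one state from each of $N$ distinguishable groups gives $N$ perfectly distinguishable states. The next result therefore bounds the number of groups. It also bounds the number of error-free messages for any unitary path encoding.

\medskip\noindent\textbf{Theorem 3.} \emph{Let the auxiliary state be arbitrary with $r<d$, and let $U_1,\dots,U_N$ be unitary. Suppose that an analyzer distinguishes the states $|\Psi_{U_n}\rangle$ with certainty. It may use feed-forward and ancillas in any input-independent state of finite mean photon number. Then}
\begin{equation}
N\le\min\Big(2dr-r^2,\ \frac{3d^2}4\Big).
\label{N}
\end{equation}

\noindent\emph{Proof.} We start from the orthogonality criterion of Ref.~\cite{vLL} (see also Ref.~\cite{CP}). Let $c$ be the first counted mode that overlaps the input modes. Denote its input part by $c_0$, with matrices $(a,b)\neq(0,0)$ as in Eq.~(\ref{mode}). Earlier counts only prepare an ancilla state, which we may take to be pure. The $N$ states must be orthogonal, and must remain so for every value of $c^\dagger c$. The off-diagonal matrix elements of $c^\dagger c$ therefore vanish. The ancillas do not contribute to these elements, because the inputs are orthogonal and contain exactly two photons. Hence $\langle\Psi_{U_m}|c_0^\dagger c_0|\Psi_{U_n}\rangle=0$ for $m\ne n$.

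From Eq.~(\ref{state}),
\begin{equation}
\langle\Psi_U|c_0^\dagger c_0|\Psi_V\rangle=\tfrac1d\tr U^\dagger K(V),\quad K(V)=\alpha V+V\beta,
\end{equation}
where $\alpha=\bar a\Lambda^2a^T$ and $\beta=b\Lambda^2b^\dagger$. These matrices are positive semidefinite, have rank at most $r$, and are not both zero. Regard $K$ as an operator on the $d^2$-dimensional space of matrices, and let $\Pi$ project onto the span of the orthonormal elements $U_n/\sqrt d$. Unitarity gives $\tr U_n^\dagger K(U_n)=\tr\alpha+\tr\beta$, so
\begin{equation}
\Pi K\Pi=\theta\,\Pi,\qquad\theta=(\tr\alpha+\tr\beta)/d>0 .
\label{compress}
\end{equation}
Thus $N\le\operatorname{rank}K\le d^2-(d-r)^2$, which is the first bound.

For the second bound, let $e_p$ and $f_q$ be orthonormal eigenbases of $\alpha$ and $\beta$. Let $u_p$ and $v_q$ be their eigenvalues minus the respective means, so that $\sum_pu_p=\sum_qv_q=0$. The matrices $E_{pq}=e_pf_q^\dagger$ are eigenvectors of $K-\theta$ with eigenvalues $u_p+v_q$. By unitarity again,
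\begin{equation}
\sum_q\langle E_{pq},\Pi E_{pq}\rangle=\frac1d\sum_{n,q}|e_p^\dagger U_nf_q|^2=\frac Nd
\label{row}
\end{equation}
for every $p$, and likewise with $p$ and $q$ exchanged.

One of $\alpha,\beta$ is nonzero and singular, so the numbers $u_p,v_q$ are not all zero. By symmetry, assume that $u_1$ has the largest modulus among them. Then
\begin{equation}
F=I+\frac{K-\theta}{2u_1}
\end{equation}
is positive semidefinite, and Eq.~(\ref{compress}) gives $\Pi F\Pi=\Pi$. It follows that $F^{1/2}\Pi F^{1/2}$ is a projector. The eigenvalue of $F$ on $E_{1q}$ is $y_q=\frac32+v_q/(2u_1)$, which lies in $[1,2]$. Therefore
\begin{equation}
\langle E_{1q},\Pi E_{1q}\rangle\le\frac1{y_q}\le\frac{3-y_q}2 .
\end{equation}
The $y_q$ average to $3/2$, so Eq.~(\ref{row}) gives $N/d\le3d/4$. \hfill$\square$

\medskip
For $G=\mathbb Z_2^n$, a static analyzer of the known type \cite{LG,Gao,Zeng} attains both $N=3d^2/4$ and $P=1/2$ with $r=d/2$. For completeness we give its modes. Let $\lambda_\mu=1/r$, let $\sigma_g$ run over the $r^2$ real Pauli products on $n-1$ qubits, and for $m=0,1$ take
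\begin{equation}
(a,b)=\frac1{\sqrt{2r}}\big(|m\rangle\otimes\sigma_g,\ \pm|m\rangle\otimes\sigma_g^T\big).
\end{equation}
Pauli products commute or anticommute. By Eq.~(\ref{M}), two detectors with different $m$ give $M\propto(|0\rangle\langle1|\pm|1\rangle\langle0|)\otimes\sigma_g\sigma_{g'}$, which is a single Bell state. Detectors with equal $m$ give zero or $M\propto|m\rangle\langle m|\otimes\sigma_g\sigma_{g'}$, which overlaps one pair of Bell states. The result is $d^2/2$ single states and $d^2/4$ pairs. Table~\ref{tab2} collects the consequences for $d=4$.

\begin{table}[t]
\caption{Optimal values (suprema) for the 16 four-dimensional Bell states with auxiliary Schmidt rank at most $r$. The columns $r=1$ and $r=4$ were known \cite{Wei,Pisenti,Cal,Zhang}, and Ref.~\cite{Zeng} attains the column $r=2$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&$r=1$&$r=2$&$r=3$&$r=4$\\ \hline
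Groups $N$&7&12&12&16\\
$P$, static&0&$1/2$&$1/2$&1\\
$P$, feed-forward&0&$1/2$&$\ge9/16$&1
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion and summary}

The closest earlier result is that of Laha and van Loock \cite{LvL}, who showed that $P<1$ for every static analyzer with $r<d$. Theorem 2(a) sharpens this to $P\le1/2$, and Theorem 3 sharpens $N<d^2$ to $N\le3d^2/4$ for a larger class of devices. Both bounds are attained for $G=\mathbb Z_2^n$ at $r=d/2$. For these bases, a larger auxiliary rank improves neither $N$ nor the static $P$ until $r=d$. For $d=2$ and $r=1$, Theorem 2(a) is the bound of Refs.~\cite{CL,Cal}, whose counting over detector modes we have followed. Theorem 2(b) extends that bound to feed-forward, which was excluded there.

The count of 7 groups and its optimality go back to Refs.~\cite{Wei,Pisenti}, and the rank argument for the first term in Eq.~(\ref{N}) adapts that of Ref.~\cite{Pisenti}. For hyperentangled states, 12 groups were obtained in Ref.~\cite{LG}, and the count $2dr-r^2$ appears in Ref.~\cite{Gao} for $d$ and $r$ powers of two. The new part of Theorem 3 is the term $3d^2/4$, which is the stronger one whenever $r>d/2$. Analyzers that report more than 12 groups by using time delays, such as Ref.~\cite{Zhou}, must count in $r$ any energy-time entanglement that they exploit.

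Our scheme combines two known tools: single-photon Bell sorting between two DOFs \cite{Walborn,Zhang}, and tapping a beam until one photon has been removed \cite{CBLS}. The additional idea is to reserve some paths, so that one click transfers the state as in Eq.~(\ref{cond}). Compared with Ref.~\cite{Zeng}, the success probability rises from $1/2$ towards $9/16$, and the capacity from 3.58 towards 3.68 bits. The price is feed-forward and an auxiliary qutrit in place of a qubit. By Theorem 2, neither can be avoided if $P$ is to exceed $1/2$ with $r<4$, unless other resources such as ancilla photons \cite{Grice,Bharos} are added. The figure of 3.68 bits is a Shannon capacity and needs classical error correction, since Theorem 3 rules out 13 error-free messages in a single use. It refers to encoding in the path alone. Encoding in the auxiliary DOF as well is a different problem \cite{Pisenti}.

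We have assumed lossless optics and ideal switches and detectors. We have not determined the optimal Shannon capacity, nor the exact optimum of $P$ with feed-forward for $d/2<r<d$. For $d=4$ with a maximally entangled auxiliary qutrit, the latter lies between $9/16$ and $5/6$.

In summary, auxiliary entanglement of Schmidt rank below $d$ limits a static linear-optical HDBSM to a success probability of $1/2$, and limits every linear-optical HDBSM to $3d^2/4$ groups. Feed-forward breaks the first limit without ancilla photons, and the success probability approaches $3/4$ in high dimension. For the generalized BSM with $r<d$, it does so exactly when $r>d/2$.

\end{document}
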